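\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Nott}[thm]{Notation}

\DeclareMathOperator{\DIV}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ueps}{u^{\varepsilon}}
\newcommand{\veps}{v^{\varepsilon}}
\newcommand{\weps}{w^{\varepsilon}}
\newcommand{\zeps}{z^{\varepsilon}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fD}{\mathfrak{D}}

\begin{document}

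\title[Maxwell's rule in the fast reaction limit]{Maxwell's rule in the fast reaction limit with two diffusing components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fast reaction limit of a mass conserving system in which both components diffuse and the Turing instability is present. Perthame and Skrzeczkowski asked how the two unknowns of the limit equation $\partial_t w=\Delta z$ are coupled. Turing patterns show that no single curve describes all solutions. We prove that one does after almost every arbitrarily small perturbation of the reaction term, in any dimension and for arbitrary $L^2$ initial data. The potential $z$ converges strongly, the unstable phase disappears, and the stable phases mix only at the level given by Maxwell's equal area rule. For initial data without metastable values, and for Baire-generic initial data, the whole family converges to the unique solution of a two-phase Stefan problem. No nondegeneracy condition is required. The main step shows that microscopic patterns survive on a positive fraction of space-time only with exponentially small probability.
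\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent Fix a smooth bounded domain $\Omega\subset\R^d$, a time $T>0$, and put $\Omega_T=(0,T)\times\Omega$. This paper concerns the limit $\eps\to0$ in the Neumann problem for
\begin{align}
\partial_t \ueps &= \gamma\,\Delta \ueps+\frac{\veps-F(\ueps)}{\eps}+g, \label{sys1}\\
\partial_t \veps &= \Delta \veps+\frac{F(\ueps)-\veps}{\eps}-g. \label{sys2}
\end{align}
Here $\gamma\in(0,1)$ is the ratio of the diffusion coefficients, $F$ is nonmonotone, and $g=g(t,x)$ is a slow exchange term whose role is explained below.

\begin{Ass}[Initial data]\label{ass:data}
The initial values $u_0,v_0$ belong to $L^2(\Omega)$ and do not depend on $\eps$. We write $w_0=u_0+v_0$.
\end{Ass}

\noindent Let $\ell=1-\gamma$ and $G(u)=F(u)+\gamma u$. In terms of the total density $\weps=\ueps+\veps$ and the potential $\zeps=\gamma\ueps+\veps$, the system reads
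\begin{equation}\label{eq:pf}
\partial_t\weps=\Delta\zeps,\qquad \weps=\zeps+\ell\ueps,\qquad
\eps\,\partial_t\ueps=\eps\gamma\,\Delta\ueps+\zeps-G(\ueps)+\eps g .
\end{equation}
This is a phase field system of Caginalp type \cite{Cag}; for its Lyapunov structure see \cite{MO}. Formally $g$ drops out as $\eps\to0$, and one is left with
\begin{equation}\label{eq:formal}
\partial_t w=\Delta A(w),\qquad\text{where}\quad A\big(u+F(u)\big)=G(u).
\end{equation}
Where $G'<0$ this equation is backward parabolic. The system then has a Turing instability and forms patterns of wavelength $\sqrt\eps$. This is the regime used to model cell polarity \cite{Ots}.\\

\noindent For monotone $F$ the limit is due to Bothe and Hilhorst \cite{BH}. Moussa, Perthame and Salort \cite{MPS} justified \eqref{eq:formal} when $G'>0$. Perthame and Skrzeczkowski \cite{PS} treated the unstable regime for $\gamma=0$, building on the work of Plotnikov \cite{Pl94}. Under a nondegeneracy condition, later relaxed in \cite{Sk}, they showed that the diffusing component converges strongly while the other one oscillates between three values. These proofs rely on an infinite family of entropies, which is not available when $\gamma>0$. That case is Problem~1 in \cite[Section 7.2]{PS}: assuming only $F'>-1$, one gets $\partial_tw=\Delta z$ for the weak limits, but neither strong convergence nor any coupling between $w$ and $z$ is known.\\

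\noindent The closest results concern the Cahn--Hilliard equation, for which the analogous limit was studied in \cite{Pl97,BBMN}. Bellettini, Bertini, Mariani and Novaga \cite{BBMN} obtained a Stefan problem in one dimension, assuming that the initial energy converges to the convexified energy. This assumption excludes fixed data with values in the unstable range, whose wrinkling was studied numerically in \cite{BFG}. The equal area construction for fronts of mass conserving systems is familiar in the physics literature \cite{BHF}.\\

\noindent The obstacle is that Turing patterns can be exact steady states. Their limits $(w,z)$ fill an open subset of the plane (Proposition~\ref{prop:sharp}), so no constitutive curve is valid for all solutions. These patterns are unstable, however, and one can ask what happens for almost every solution. The term $g$ gives this question a meaning. We take it to be a random function, either independent of $\eps$ and as small as we wish, or even smaller than every power of $\eps$. We prove that, almost surely and along subsequences,
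\begin{equation}\label{eq:intro}
\veps-F(\ueps)\to0,\quad \zeps\to z\ \text{ strongly in }L^2(\Omega_T),\qquad \weps\weak w,\qquad (w,z)\in\cM\ \text{ a.e.}
\end{equation}
The set $\cM$ consists of the two increasing branches of $A$ and the horizontal Maxwell segment, see Fig.~\ref{fig}.\\

\begin{figure}
\begin{tikzpicture}[xscale=1.9,yscale=1.15]
\fill[gray!20] plot[domain=-1.732:1.732,samples=60] (\x,{0.5*((\x)*(\x)*(\x)-3*(\x))}) -- cycle;
\draw[->] (-2.5,-1.8) -- (2.5,-1.8) node[right] {$w$};
\draw[->] (-2.5,-1.8) -- (-2.5,1.7) node[above] {$z$};
\draw[line width=0.6mm] plot[domain=-2.1:-1,samples=30] (\x,{0.5*((\x)*(\x)*(\x)-3*(\x))});
\draw[dashed] plot[domain=-1:1,samples=30] (\x,{0.5*((\x)*(\x)*(\x)-3*(\x))});
\draw[line width=0.6mm] plot[domain=1:2.1,samples=30] (\x,{0.5*((\x)*(\x)*(\x)-3*(\x))});
\draw[line width=0.6mm] (-1.732,0) -- (1.732,0);
\draw[dotted] (-1.732,0) -- (-2.5,0) node[left] {$z_*$};
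\draw[dotted] (-1.732,0) -- (-1.732,-1.8) node[below] {$w_-$};
\draw[dotted] (-1,1) -- (-1,-1.8) node[below] {$a$};
\draw[dotted] (1,-1) -- (1,-1.8) node[below] {$b$};
\draw[dotted] (1.732,0) -- (1.732,-1.8) node[below] {$w_+$};
\end{tikzpicture}
\caption{The graph of $A$ and the set $\cM$ (thick). The shaded lobes have equal areas. For $g=0$, each of their points is a limit of steady patterns.}
\label{fig}
\end{figure}

\noindent Our strategy is to replace the missing entropies by stability. At the scale of the patterns, the solution is almost stationary on most large cylinders, as is usual for extended gradient systems \cite{GS}. If it is close to an unstable profile on such a cylinder, then one component of $g$ must be tuned with exponential precision. This is an infinite-dimensional version of the principle that noise prevents convergence to saddle points \cite{Pem}, and we prove it by localizing the logarithmic convexity method of \cite{AN}. The remaining profiles are stable, and these carry no gradient energy per unit volume. It follows that the pressure is compact in space. Compensated compactness with the two available balance laws, mass and energy, then gives \eqref{eq:intro}.\\

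\noindent Section~\ref{sec:main} states the results and Section~\ref{sec:apriori} contains the uniform bounds. The stability theorem is proved in Section~\ref{sec:stab}, and \eqref{eq:intro} in Section~\ref{sec:YM}. Section~\ref{sec:eq} derives the Stefan problem. Section~\ref{sec:final} shows in what sense the results are sharp and lists what remains open. The main contributions are as follows.
\begin{itemize}
\item We answer Problem 1 of \cite{PS} for all initial data and almost every $g$, in every dimension. The conclusion is false for $g=0$.
\item We show that the unstable phase has weight zero, and we express the other two weights through $(w,z)$. No nondegeneracy condition is needed.
\item We prove that metastability is never created, and we obtain convergence of the whole family to a well-posed problem for generic initial data.
\end{itemize}

\section{Assumptions and the main results}\label{sec:main}

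\begin{Ass}[Reaction function]\label{ass:F}
The function $F:\R\to\R$ has the following properties.
\begin{enumerate}
\item Regularity: $F'$ is bounded and Lipschitz continuous.
\item Stable kinetics: $F'>-1$.
\item Turing instability: there are $u_a<u_b$ such that $G'<0$ on $(u_a,u_b)$ and $G'>0$ outside $[u_a,u_b]$. Moreover, $\liminf_{|u|\to\infty}G'(u)>0$.
\end{enumerate}
\end{Ass}

\noindent An example is $F(u)=ku/(1+u^2)$ for $u\ge0$ and $F(u)=ku$ for $u<0$, with $8\gamma<k<8$.

\begin{Nott}[Maxwell construction]\label{not:M}
The map $I(u)=u+F(u)=G(u)+\ell u$ is an increasing bi-Lipschitz bijection of $\R$. We set $A=G\circ I^{-1}$, $a=I(u_a)$ and $b=I(u_b)$. Let $S_1$ and $S_3$ be the inverses of $G$ on $(-\infty,u_a]$ and $[u_b,\infty)$, and let $W\ge0$ be a primitive of $G$. The energy and the pressure of a homogeneous state are
$$
h(w)=\ell\,W(I^{-1}(w))+\tfrac12A(w)^2,\qquad p(w)=wA(w)-h(w).
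$$
Note that $h'=A$. For $z\in[A(b),A(a)]$ put $w_i(z)=I(S_i(z))$. The function
$$
z\mapsto p(w_3(z))-p(w_1(z))=\int_{w_1(z)}^{w_3(z)}\big(z-A(w)\big)\diff w
$$
changes sign and has derivative $w_3-w_1\ge b-a$. Hence it has exactly one zero $z_*$, and
\begin{equation}\label{eq:gap}
\frac{p(w_3(z))-p(w_1(z))}{z-z_*}\ge b-a\qquad\text{for }z\ne z_*.
\end{equation}
Let $w_-=w_1(z_*)$ and $w_+=w_3(z_*)$. The convex envelope $h_*$ of $h$ satisfies $h_*<h$ on $(w_-,w_+)$ and $h_*=h$ elsewhere. Its derivative $A_*$ equals $z_*$ on $[w_-,w_+]$ and $A$ elsewhere. We define
$$
\cM=\big\{(w,A(w)):w\notin(a,b)\big\}\cup\big([w_-,w_+]\times\{z_*\}\big),\qquad J=(w_-,a]\cup[b,w_+).
$$
The values in $J$ are called \emph{metastable}. For $(w,z)\in\cM$, the number
$$
m=z-A_*(w)
$$
is nonzero exactly when $w\in J$ and $z=A(w)$. In that case $m=z-z_*$, and $w=w^\sharp(m)$ for a function $w^\sharp$ which is continuous away from $0$. We put $H(m)=(h-h_*)(w^\sharp(m))$ and $H(0)=0$. Thus $H$ is continuous on a compact interval and vanishes only at $0$.
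\end{Nott}

\begin{Ass}[Exchange term]\label{ass:g}
We take $g=\sigma_\eps\,\xi$, where:
\begin{enumerate}
\item $\xi$ is a Gaussian random element of $L^2(\Omega_T)$, independent of $\eps$ and not necessarily centred. Its Cameron--Martin space $\mathcal H$ contains $C_c^\infty(\Omega_T)$, and $\|f\|_{\mathcal H}\le C\|f\|_{C^{k_0}}$ for some $k_0$ and all $f\in C_c^\infty(\Omega_T)$.
\item The amplitude satisfies $\exp(-\eps^{-\alpha})\le\sigma_\eps\le1$, where $\alpha=\frac1{13d}$.
\end{enumerate}
\end{Ass}

\noindent For instance, $\xi$ can be a Fourier series on a box containing $\overline{\Omega_T}$, with independent normal coefficients whose variances decay like a large power of the frequency. Such a field can have any prescribed finite number of derivatives. Assumptions \ref{ass:data}, \ref{ass:F} and \ref{ass:g} are in force in the next three theorems.

\begin{thm}[Strong convergence and Maxwell's rule]\label{thm:main}
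Almost surely, the following holds.
\begin{enumerate}
\item As $\eps\to0$, both $\veps-F(\ueps)$ and $\sqrt\eps\,\nabla\ueps$ tend to $0$ in $L^2(\Omega_T)$.
\item Every sequence $\eps\to0$ has a subsequence along which $\weps\weak w$ weakly and $\zeps\to z$ strongly in $L^2(\Omega_T)$. We have $w\in L^\infty(0,T;L^2(\Omega))$, $z\in L^2(0,T;H^1(\Omega))$ and
\begin{equation}\label{eq:weak}
\int_\Omega\psi\,(w(t)-w_0)=-\int_0^t\!\!\int_\Omega\nabla z\cdot\nabla\psi\quad\text{for }\psi\in H^1(\Omega),\qquad (w,z)\in\cM\ \text{ a.e.}
\end{equation}
\item Along this subsequence, $\ueps$ generates the Young measure
$$
\mu_{t,x}=\lambda_1\,\delta_{S_1(z(t,x))}+\lambda_3\,\delta_{S_3(z(t,x))},\qquad\lambda_1+\lambda_3=1.
$$
On $\{z=z_*\}$ we have $\lambda_3=(w-w_-)/(w_+-w_-)$. On $\{z\neq z_*\}$ only one term is present, and $\mu_{t,x}=\delta_{I^{-1}(w(t,x))}$.
\end{enumerate}
\end{thm}

\noindent One may take $\sigma_\eps=1$, and the mean of $\xi$ is arbitrary. Hence, for each $k$ and each initial datum, the conclusion holds for a prevalent set of fixed functions $g\in C^k(\overline{\Omega_T})$, in the sense of \cite{HSY}. The second result describes the evolution.

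\begin{thm}[Stefan problem]\label{thm:stefan}
For every limit in Theorem~\ref{thm:main}, the function $m=z-A_*(w)$ belongs to $L^2(0,T;H^1(\Omega))$, and for a.e.\ $t$
\begin{equation}\label{eq:meta}
\int_\Omega H(m(t))+\int_0^t\!\!\int_\Omega|\nabla m|^2\le\int_{\{w_0\in J\}}(h-h_*)(w_0).
\end{equation}
Furthermore, there is a dense $G_\delta$ set $\mathcal R\subset L^2(\Omega)$, independent of $\xi$ and $\sigma_\eps$, with the following property. If $w_0\notin J$ a.e., or if $w_0\in\mathcal R$, then almost surely the convergences of Theorem~\ref{thm:main} hold for the whole family $\eps\to0$. In this case $z=A_*(w)$, and $w$ is the unique weak solution of the Neumann problem for
\begin{equation}\label{eq:stefan}
\partial_tw=\Delta A_*(w),\qquad w(0)=w_0.
\end{equation}
\end{thm}

\noindent Equation \eqref{eq:stefan} is the enthalpy form of the two-phase Stefan problem. As an illustration, let $w_0$ take its values in the unstable interval $(a,b)$. Then $w(t)=w_0$ and $z=z_*$, so the phases separate completely and instantaneously.\\

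\noindent Both theorems rest on the next one. For a solution of \eqref{sys1}--\eqref{sys2} we define the \emph{defect}
$$
\fD(\eps,g)=\int_{\Omega_T}\fd(\ueps,\zeps),\qquad \fd(u,z)=\min\big\{1,\ |z-G(u)|+G'(u)_-\big\},
$$
where $s_-=\max\{-s,0\}$. The function $\fd$ is Lipschitz, and $z-G(u)=v-F(u)$.

\begin{thm}[Patterns do not survive]\label{thm:stab}
For all $L,\eta>0$ there is $\eps_0>0$ such that
\begin{equation}\label{eq:LD}
\mathbb P\big(\|\xi\|_{L^2(\Omega_T)}\le L,\ \fD(\eps,\sigma\xi)>\eta\big)\le\exp(-\eps^{-1-\alpha})
\end{equation}
whenever $\eps\le\eps_0$ and $\exp(-\eps^{-\alpha})\le\sigma\le1$. Almost surely, $\fD(\eps,\sigma\xi)\to0$ as $\eps\to0$, uniformly for $\sigma$ in this range.
\end{thm}

\noindent We use a single energy, with density
$$
e^\eps=\ell\Big(\frac{\eps\gamma}2|\nabla\ueps|^2+W(\ueps)\Big)+\frac12(\zeps)^2 .
$$
Let $\psi\in C^1(\overline\Omega)$. Testing the two evolution equations in \eqref{eq:pf} with $\psi\zeps$ and $\ell\psi\,\partial_t\ueps$ gives
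\begin{equation}\label{eq:energy}
\begin{split}
\frac{\diff}{\diff t}\int_\Omega\psi\,e^\eps=&-\int_\Omega\psi\,\big(|\nabla\zeps|^2+\ell\eps|\partial_t\ueps|^2-\ell\eps g\,\partial_t\ueps\big)\\
&-\int_\Omega\nabla\psi\cdot\big(\zeps\nabla\zeps+\ell\gamma\eps\,\partial_t\ueps\,\nabla\ueps\big).
\end{split}
\end{equation}

\section{A priori estimates}\label{sec:apriori}

\noindent Since $F$ is globally Lipschitz, for every $g\in L^2(\Omega_T)$ the system has a unique solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$, and it depends continuously on $g$. If $\ueps(t_0)\in H^1(\Omega)$, then $\ueps\in H^1(t_0,T;L^2)\cap L^2(t_0,T;H^2)$, and \eqref{eq:energy} is justified on $(t_0,T)$. The initial energy may be infinite, so we first cross a short layer.

\begin{lem}[Initial layer and uniform bounds]\label{lem:apriori}
Let $L>0$. For small $\eps$ and $\|g\|_{L^2(\Omega_T)}\le L$ there are times $t_\eps=t_\eps(g)$ such that, uniformly in $g$,
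$$
t_\eps\to0,\qquad\weps(t_\eps)\to w_0\ \text{ in }L^2,\qquad e^\eps(t_\eps)\to h(w_0)\ \text{ in }L^1,\qquad\int_0^{t_\eps}\!\!\int_\Omega|\nabla\ueps|^2\to0 .
$$
Moreover, with $C$ independent of $\eps$ and $g$,
\begin{equation}\label{eq:bounds}
\sup_{0\le t\le T}\|(\ueps,\veps)(t)\|_{L^2}^2+\int_{t_\eps}^T\!\!\int_\Omega\big(|\nabla\zeps|^2+\eps|\partial_t\ueps|^2\big)\le C .
\end{equation}
\end{lem}

\begin{proof}
Use the time $s=t/\eps$. The diffusion coefficients become $\eps\gamma$ and $\eps$, and the source has norm at most $L\sqrt{\eps S}$ in $L^1(0,S;L^2)$. Let $(\bar u,\bar v)$ solve the system without diffusion and source, so that
$$
\partial_s\bar u=w_0-I(\bar u),\qquad\bar v=w_0-\bar u,\qquad \bar u(0)=u_0 .
$$
By Duhamel's formula, strong continuity of the heat semigroup and Gronwall's lemma, $(\ueps,\veps)(\eps s)\to(\bar u,\bar v)(s)$ in $C([0,S];L^2)$ for each $S$. Comparing the $L^2$ identities for $\ueps$ and $\bar u$ then gives $\int_0^{\eps S}\|\nabla\ueps\|_{L^2}^2\diff t\to0$. Both limits are uniform in $g$, and they persist for $S=S_\eps\to\infty$ sufficiently slowly.

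We can therefore choose $t_\eps\in[\eps(S_\eps-1),\eps S_\eps]$ with $\eps\|\nabla\ueps(t_\eps)\|_{L^2}^2\to0$. Since $\inf I'>0$, we have $\bar u(s)\to I^{-1}(w_0)$ in $L^2$ as $s\to\infty$. This proves the stated limits and the $L^2$ bound on $[0,t_\eps]$. On $[t_\eps,T]$ we use \eqref{eq:energy} with $\psi=1$, Young's inequality, and $W(u)\ge cu^2-C$.
\end{proof}

\begin{lem}[Dependence on the parameters]\label{lem:param}
Let $\|\xi\|_{L^2}\le L$ and $\sigma,\sigma'\in[0,1]$. If $n$ is large and $\eps,\eps'\in[\frac1{n+1},\frac1n]$, then
$$
|\fD(\eps,\sigma\xi)-\fD(\eps',\sigma'\xi)|\le e^{Cn}\big(|\eps-\eps'|+|\sigma-\sigma'|\big),
$$
where $C$ depends on $\xi$ only through $L$.
\end{lem}

\begin{proof}
By \eqref{eq:bounds}, the $L^2$ distance $Y(t)$ between the two solutions satisfies
$$
Y'\le CnY+Cn^2|\eps-\eps'|+C|\sigma-\sigma'|\,\|\xi(t)\|_{L^2}.
$$
We apply Gronwall's lemma and the Lipschitz continuity of $\fd$.
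\end{proof}

\section{Instability of microscopic patterns}\label{sec:stab}

\noindent Around a point $(t_0,x_0)$ we set $(U,Z)(s,y)=(\ueps,\zeps)(t_0+\eps s,x_0+\sqrt\eps\,y)$. Then \eqref{eq:pf} becomes
\begin{equation}\label{eq:micro}
\partial_sU=\gamma\Delta U+Z-G(U)+\tilde g,\qquad\partial_s(Z+\ell U)=\Delta Z,
\end{equation}
where $\tilde g(s,y)=\eps g(t_0+\eps s,x_0+\sqrt\eps\,y)$. We call a function $\bar U\in L^2_{\rm loc}(\R^d)$ \emph{stable} if
\begin{equation}\label{eq:stable}
\int_{\R^d}\gamma|\nabla\phi|^2+G'(\bar U)\,\phi^2\ge0\qquad\text{for all }\phi\in H^1(\R^d),
\end{equation}
and \emph{unstable} otherwise. The ball of radius $r$ centred at the origin is $B_r$.

\subsection{Stable steady states}

We do not need to classify stable entire solutions. The averaged statement below suffices. Its proof uses the quotient introduced in \cite{BCN}.

\begin{lem}[Stable states have no defect]\label{lem:liouville}
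Let $\bar z\in\R$, and let $\bar U\in H^2_{\rm loc}(\R^d)$ be a stable solution of $\gamma\Delta\bar U=G(\bar U)-\bar z$ with
\begin{equation}\label{eq:growth}
\int_{\R^d}(\bar U^2+\bar z^2)(1+|y|)^{-d-1}\diff y\le C_0 .
\end{equation}
Then $r^{-d}\int_{(0,r)^d}\fd(\bar U,\bar z)\le\omega_0(r)$, where $\omega_0$ depends only on $C_0,F,\gamma,d$ and tends to $0$ as $r\to\infty$.
\end{lem}

\begin{proof}
As $|\bar z|\le C$, there are $k,c>0$ with $G(u)-\bar z\ge c(u-k)$ for $u\ge k$. Testing the equation with $\chi^2(\bar U-k)_+$ gives
$$
c\int\chi^2(\bar U-k)_+^2\le\gamma\int|\nabla\chi|^2(\bar U-k)_+^2 .
$$
By \eqref{eq:growth} we may take $\chi=e^{-\beta|y|}$ with $0<\gamma\beta^2<c$, and we get $\bar U\le k$. The lower bound is symmetric. Elliptic estimates give $\bar U\in C^3$ and $|\bar U|+|\nabla\bar U|\le C$.

A nonnegative Schr\"odinger operator has a positive entire solution \cite[Theorem 1]{FS}. So there is $\varphi>0$ with $\gamma\Delta\varphi=G'(\bar U)\varphi$. The quotient $\tau=\partial_i\bar U/\varphi$ solves $\DIV(\varphi^2\nabla\tau)=0$. Let $K_r$ be any cube of side $r$. Let $\chi$ equal $1$ on $K_r$, vanish outside the concentric cube $K_{3r}$, and satisfy $|\nabla\chi|\le C/r$. Then
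$$
\int\chi^2\varphi^2|\nabla\tau|^2\le4\int|\nabla\chi|^2(\partial_i\bar U)^2\le Cr^{d-2},\qquad\text{hence}\qquad\int_{K_r}\varphi|\nabla\tau|\le Cr^{d-1}.
$$
Now let $K$ be a cube of side $\varrho\ge1$, and let $\tau_K$ be the mean of $\tau$ on $K$. The inequalities of Harnack and Poincar\'e give $\int_K|\partial_i\bar U-\tau_K\varphi|\le C_\varrho\int_K\varphi|\nabla\tau|$. Since $\tau_K\varphi$ does not change sign,
$$
\int_K|\partial_i\bar U|\le\Big|\int_K\partial_i\bar U\Big|+2\int_K|\partial_i\bar U-\tau_K\varphi|\le C\varrho^{d-1}+2C_\varrho\int_K\varphi|\nabla\tau| .
$$
Covering $K_r$ by such cubes, we obtain $r^{-d}\int_{K_r}|\nabla\bar U|\le C/\varrho+CC_\varrho/r$ for $r\ge\varrho$. So these averages tend to $0$ uniformly as $r\to\infty$.

Finally, we test the equation with $\chi^2(G(\bar U)-\bar z)$ and take $\phi=\chi\,G'(\bar U)_-$ in \eqref{eq:stable}. For $r\ge1$ this gives
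$$
\int_{K_r}|G(\bar U)-\bar z|^2+\big(G'(\bar U)_-\big)^3\le C\int_{K_{3r}}|\nabla\bar U|+Cr^{d-2}.
$$
H\"older's inequality completes the proof.
\end{proof}

\subsection{Escape from an unstable profile}

The next lemma is deterministic. It says that at most one value of a certain component of the source, up to an exponentially small error, keeps the solution near an unstable profile.

\begin{lem}[Escape lemma]\label{lem:escape}
Let $\bar U\in L^2_{\rm loc}(\R^d)$ be unstable. There are constants $r,\delta,\kappa,C>0$ and $R_0\ge\max\{r,2\}$, and a nonzero function $f\in C_c^\infty((0,1)\times B_r)$, with the following property.

Let $R\ge R_0$ and let $D\supset B_{R^3}$ be a smooth bounded domain. Let $(U_i,Z_i)$, $i=1,2$, solve the Neumann problem for \eqref{eq:micro} on $(0,R)\times D$, with sources $\tilde g_i$ and the same initial value $(U_0,Z_0)$. Assume that, for some $\theta\in\R$ and $N>0$,
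\begin{enumerate}
\item $\|U_0-\bar U\|_{L^2(B_r)}<\delta$;
\item $\|U_i(s)-U_0\|_{L^2(B_{R^3})}\le R^{-d-2}$ for $0\le s\le R$ and $i=1,2$;
\item $\tilde g_1-\tilde g_2=\theta f$ on $(0,1)\times B_{R^3}$, and $\tilde g_1=\tilde g_2$ on $(1,R)\times D$;
\item $\sup_s\|U_1(s)-U_2(s)\|^2_{L^2(D)}+\|\tilde g_1-\tilde g_2\|^2_{L^2((0,1)\times D)}\le N$.
\end{enumerate}
Then $\theta^2\le CNe^{-\kappa R}$.
\end{lem}

\begin{proof}
We shall take $\kappa<1\le C$, so we may assume $\theta^2\ge Ne^{-R}$. The constants below may depend on $\bar U,F,\gamma,d$, but not on $\delta,R,D,N,\theta$.\\

\noindent\underline{Step 1: a local gradient structure.} Put
$$
\phi=\frac{U_1-U_2}\theta,\qquad\zeta=\frac{Z_1-Z_2}\theta,\qquad q(s)=\int_0^s\nabla\zeta,\qquad V=G'(U_0).
$$
The functions $\phi,\zeta$ vanish at $s=0$ and solve heat equations with $L^2$ sources. Hence they lie in $H^1(0,R;L^2)\cap L^2(0,R;H^2)$. They satisfy
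\begin{equation}\label{eq:lin}
\partial_s\phi=\gamma\Delta\phi-V\phi+\zeta+k,\qquad\partial_sq=\nabla\zeta,\qquad\zeta+\ell\phi=\DIV q,
\end{equation}
and the normal components of $\nabla\phi$ and $q$ vanish on $\partial D$. Here
$$
k=\frac{\tilde g_1-\tilde g_2}\theta+(V-\tilde V)\phi,\qquad\tilde V=\int_0^1G'\big(\tau U_1+(1-\tau)U_2\big)\diff\tau .
$$
Let $\rho(y)=\exp(-2|y|/R^2)$, and let $\|\cdot\|$ be the norm of $L^2(D,\rho\diff y)$. Note that $|\nabla\rho|\le2R^{-2}\rho$. With $\Lambda=\|G'\|_\infty$, define
\begin{align*}
\cN&=\ell\|\phi\|^2+\|q\|^2,&\cQ&=\ell\gamma\|\nabla\phi\|^2+\ell\int_D\rho V\phi^2+\|\zeta\|^2,\\
\cD&=\ell\|\partial_s\phi\|^2+\|\partial_sq\|^2,&\cX&=\cQ+(\Lambda+1)\cN .
\end{align*}
Then $\cX\ge\cN+\ell\gamma\|\nabla\phi\|^2+\|\zeta\|^2$. For any solution of \eqref{eq:lin}, with any $k$, integration by parts gives
\begin{align*}
\tfrac12\cN'+\cQ&=\ell\int_D\rho\,\phi\,k-\int_D\nabla\rho\cdot(\ell\gamma\,\phi\nabla\phi+\zeta q),\\
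\tfrac12\cQ'+\cD&=\ell\int_D\rho\,\partial_s\phi\,k-\int_D\nabla\rho\cdot(\ell\gamma\,\partial_s\phi\nabla\phi+\zeta\,\partial_sq).
\end{align*}
Therefore, with $E=R^{-2}\sqrt\cX+\|k\|$,
\begin{equation}\label{eq:three}
|\tfrac12\cN'+\cQ|\le CE\sqrt\cX,\qquad\tfrac12\cQ'+\cD\le CE\sqrt\cD,\qquad\tfrac12|\cN'|\le\sqrt{\cN\cD}.
\end{equation}
The last two inequalities imply
\begin{equation}\label{eq:gron}
\cX'\le C(\cX+\|k\|^2).
\end{equation}

\noindent\underline{Step 2: the error terms.} The function $V-\tilde V$ is bounded. By (2), its norm in $L^2(B_{R^3})$ is at most $CR^{-d-2}$, so its norm in $L^{d+2}(B_{R^3})$ is at most $CR^{-2}$. On $B_{R^3}$ we use H\"older's inequality and apply the embedding $H^1\subset L^{2+4/d}$ to $\sqrt\rho\,\phi$; its constant is uniform for $R\ge1$. Outside $B_{R^3}$ we use $\rho\le e^{-2R}$, hypothesis (4) and $N/\theta^2\le e^R$. Together with (3), this gives
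\begin{equation}\label{eq:err}
\|(V-\tilde V)\phi\|\le CR^{-2}\sqrt\cX+Ce^{-R/2},\qquad\int_0^1\Big\|\frac{\tilde g_1-\tilde g_2}\theta-f\Big\|^2\diff s\le e^{-R}.
\end{equation}

\noindent\underline{Step 3: steering into the region $\cQ<0$.} The set $\{\Delta\psi:\psi\in C_c^\infty(\R^d)\}$ is dense in $H^1(\R^d)$, since a harmonic element of $H^{-1}(\R^d)$ is zero. Write $\bar V=G'(\bar U)$. As $\bar U$ is unstable, there are $r$ and $\psi\in C_c^\infty(B_r)$ with
$$
\cQ_0:=\frac1\ell\int\gamma|\nabla\Delta\psi|^2+\bar V|\Delta\psi|^2<0,\qquad\cN_0:=\int\frac1\ell|\Delta\psi|^2+|\nabla\psi|^2>0 .
$$
Let $\chi(s)$ be smooth, equal to $0$ near $s=0$ and to $1$ near $s=1$. Set
$$
\bar q=\chi\nabla\psi,\qquad\bar\zeta=\chi'\psi,\qquad\bar\phi=\frac{\chi\Delta\psi-\chi'\psi}\ell,\qquad\bar f=\partial_s\bar\phi-\gamma\Delta\bar\phi+\bar V\bar\phi-\bar\zeta .
$$
Given $\delta\in(0,1)$, choose a nonzero $f\in C_c^\infty((0,1)\times B_r)$ with $\|f-\bar f\|_{L^2}\le\delta$. On $(0,1)$, the triple $(\phi-\bar\phi,\zeta-\bar\zeta,q-\bar q)$ solves \eqref{eq:lin} with zero initial value and source
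$$
\Big(\frac{\tilde g_1-\tilde g_2}\theta-f\Big)+(f-\bar f)+(\bar V-V)\bar\phi+(V-\tilde V)\phi .
$$
Let $\cX_1$ be the quantity $\cX$ for this triple, so that $\cX\le2\cX_1+C$. By (1), \eqref{eq:gron} and \eqref{eq:err}, we have $\cX_1(1)\le C(\delta^2+R^{-4})$. Consequently,
$$
|\cQ(1)-\cQ_0|+|\cN(1)-\cN_0|\le C(\delta+R^{-2}).
$$
We now fix $\kappa\in(0,1)$, then $\delta$ and $f$, and then $R_0$, so that
\begin{equation}\label{eq:start}
\cQ(1)\le-3\kappa\,\cN(1),\qquad\cN(1)\ge2\kappa .
\end{equation}

\noindent\underline{Step 4: exponential growth.} Let $\beta=-\cQ/\cN$, and note that $\beta\le\Lambda$. Let $[1,s_*]\subset[1,R]$ be the largest interval on which $\beta\ge\kappa$ and $\cN\ge\kappa$. On this interval $\cX\le(\Lambda+1)\cN$ and $k=(V-\tilde V)\phi$, so \eqref{eq:err} gives $E\le CR^{-2}\sqrt\cN$. By \eqref{eq:three}, with $\omega=CR^{-2}$,
$$
\Big|\frac{\cN'}{2\cN}-\beta\Big|\le\omega,\qquad-\frac{\cQ'}{2\cN}\ge(1-\omega)\frac\cD\cN-\omega,\qquad\frac\cD\cN\ge\Big(\frac{\cN'}{2\cN}\Big)^2 .
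$$
We enlarge $R_0$ so that $\omega\le\kappa/2$. Then $\cN'\ge\kappa\cN$, and
$$
\frac{\beta'}2=-\frac{\cQ'}{2\cN}-\beta\,\frac{\cN'}{2\cN}\ge(1-\omega)(\beta-\omega)^2-\omega-\beta(\beta+\omega)\ge-CR^{-2}.
$$
By \eqref{eq:start}, and for $R_0$ large, $\beta(s_*)\ge3\kappa-C/R\ge2\kappa$ and $\cN(s_*)\ge2\kappa$. Hence $s_*=R$, and
$$
\kappa^2e^{\kappa(R-1)}\le\kappa\,\cN(R)\le-\cQ(R)\le\Lambda\|\phi(R)\|^2\le\Lambda N/\theta^2 .
$$
This is the assertion.
\end{proof}

\subsection{Counting trapped cylinders}

Condition (1) of Lemma~\ref{lem:escape} defines an open neighbourhood of $\bar U$ in the separable metric space $L^2_{\rm loc}(\R^d)$. Countably many of these neighbourhoods cover all unstable functions. We fix such a family and denote its data by $\bar U_j,r_j,\delta_j,\kappa_j,R_j,f_j$, $j\ge1$.

\begin{Nott}
Let $R=\lceil\eps^{-1/(12d)}\rceil$ and $N_\eps=\eps^{-1-d/2}$. A \emph{grid point} is a point $(t_0,x_0)\in\eps\mathbb Z\times\sqrt\eps\,\mathbb Z^d$ such that the closure of $(t_0,t_0+\eps R)\times(x_0+\sqrt\eps B_{R^3})$ lies in $\Omega_T$. There are at most $CN_\eps$ grid points, and the diameters of these cylinders tend to $0$. A grid point is \emph{$j$-trapped} if $R\ge R_j$ and the rescaled solution around it satisfies
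$$
\|U(0)-\bar U_j\|_{L^2(B_{r_j})}<\delta_j,\qquad\sup_{0\le s\le R}\|U(s)-U(0)\|_{L^2(B_{R^3})}\le R^{-d-2}.
$$
\end{Nott}

\begin{lem}[A defect forces many trapped points]\label{lem:count}
For all $L,\eta>0$ there is an integer $j_0$ with the following property. If $\eps\le1/j_0$, $\|g\|_{L^2}\le L$ and $\fD(\eps,g)>\eta$, then at least $N_\eps/j_0$ grid points are $j$-trapped for some $j\le j_0$.
\end{lem}

\begin{proof}
Suppose that the assertion fails with $j_0=n$ for a pair $(\eps_n,g_n)$, for every $n$. We write $\eps=\eps_n$ and use only grid points with $t_0>t_\eps$.

Fix an integer $r$. To each grid point we attach the average $r^{-d}\int_{(0,1)\times(0,r)^d}\fd(U,Z)\in[0,1]$. Outside a set of measure $o(1)$, the corresponding boxes cover $\Omega_T$ exactly $r^d$ times. So the sum of the averages is at least $(\eta-o(1))N_\eps$. Hence there is $c_1>0$, independent of $r$, such that for large $n$ at least $c_1N_\eps$ grid points satisfy
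\begin{equation}\label{eq:g1}
r^{-d}\int_{(0,1)\times(0,r)^d}\fd(U,Z)\ge c_1 .
\end{equation}
By \eqref{eq:bounds} and Chebyshev's inequality, there is $C_0$, independent of $r$, such that all but $c_1N_\eps/2$ grid points satisfy
\begin{equation}\label{eq:g2}
\int_0^1\!\!\int_{B_{R^3}}(U^2+Z^2)(1+|y|)^{-d-1}\le C_0 .
\end{equation}
We now choose $r$ so that $\omega_0(r)<c_1$ in Lemma~\ref{lem:liouville}. Next, consider the condition
\begin{equation}\label{eq:g3}
\int_0^R\!\!\int_{B_{R^3}}|\partial_sU|^2+|\nabla Z|^2+\tilde g^2\le R^{-2d-5}.
\end{equation}
The cylinders overlap at most $CR^{1+3d}$ times. By scaling and \eqref{eq:bounds}, the left-hand sides of \eqref{eq:g3} add up to at most $CR^{1+3d}\eps N_\eps$. Thus \eqref{eq:g3} fails for at most $CR^{5d+6}\eps N_\eps\le C\eps^{1/12}N_\eps$ points.

For large $n$ we can therefore pick a grid point which satisfies \eqref{eq:g1}--\eqref{eq:g3} and is not $j$-trapped for any $j\le n$. Let $(U_n,Z_n)$ be the rescaled solution around it. By \eqref{eq:micro} and interior elliptic estimates, $U_n$ is bounded in $L^2(0,1;H^2_{\rm loc})$. The functions $\partial_sU_n$ and $\nabla Z_n$ tend to $0$ in $L^2(0,1;L^2_{\rm loc})$, and $\partial_sZ_n=\Delta Z_n-\ell\,\partial_sU_n$ tends to $0$ in $L^2(0,1;H^{-1}_{\rm loc})$. By the Aubin--Lions lemma, along a subsequence,
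$$
(U_n,Z_n)\to(\bar U(y),\bar z)\ \text{ in }L^2(0,1;L^2_{\rm loc}),\qquad U_n(0)\to\bar U\ \text{ in }L^2_{\rm loc},
$$
with $\bar z$ constant. The limit solves $\gamma\Delta\bar U=G(\bar U)-\bar z$ and satisfies \eqref{eq:growth} and \eqref{eq:g1}. By the choice of $r$, it is unstable.

So there is $j$ with $\|U_n(0)-\bar U_j\|_{L^2(B_{r_j})}<\delta_j$ for large $n$. The other trapping inequality follows from \eqref{eq:g3} and the Cauchy--Schwarz inequality. The chosen point is thus $j$-trapped for large $n$, a contradiction.
\end{proof}

\noindent We recall a standard property of Gaussian measures \cite[Chapter 2]{Bog}. If $f^1,\dots,f^M\in\mathcal H$ are linearly independent, then $\xi=\xi_0+\sum_i\theta_if^i$, where $\theta$ is a Gaussian vector independent of $\xi_0$. The covariance of $\theta$ is the inverse of the Gram matrix of the $f^i$ in $\mathcal H$. By Hadamard's inequality, the density of $\theta$ is at most $\prod_i\|f^i\|_{\mathcal H}$. Hence, for Borel sets $\mathcal E\subset L^2(\Omega_T)$,
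\begin{equation}\label{eq:gauss}
\mathbb P(\xi\in\mathcal E)\le\prod_{i=1}^M\|f^i\|_{\mathcal H}\ \sup_{\xi_0}\Big|\Big\{\theta\in\R^M:\xi_0+\sum_i\theta_if^i\in\mathcal E\Big\}\Big| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $j_0$ be given by Lemma~\ref{lem:count}, let $\kappa=\min_{j\le j_0}\kappa_j$, and let $M=\lceil1/\eps\rceil$. We call a set of grid points \emph{separated} if any two of them either have times at least $\eps R$ apart, or have the same time and positions at least $2\sqrt\eps R^3$ apart.

Suppose that $\|\xi\|_{L^2}\le L$ and $\fD(\eps,\sigma\xi)>\eta$. For some $j\le j_0$, at least $N_\eps/j_0^2$ points are $j$-trapped. Sort them by their residues modulo $\eps R$ in time and modulo $2\sqrt\eps R^3$ in each space variable. One class contains at least $cN_\eps R^{-1-3d}\ge c\,\eps^{-7/6}$ points. So, for small $\eps$, there is a separated set of $M$ points which are all $j$-trapped.

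Now fix $j\le j_0$ and a separated set $\{(t_i,x_i)\}_{i\le M}$ with $t_1\le\dots\le t_M$. Let $\mathcal E$ be the Borel set of those $\xi$ with $\|\xi\|_{L^2}\le L$ for which all these points are $j$-trapped when $g=\sigma\xi$. Put
$$
f^i(t,x)=f_j\Big(\frac{t-t_i}\eps,\frac{x-x_i}{\sqrt\eps}\Big).
$$
These functions have disjoint supports, and $\|f^i\|_{\mathcal H}\le C\eps^{-k_0}$.

Let $\theta,\theta'$ belong to one of the slices in \eqref{eq:gauss}, and assume that their first $i-1$ coordinates agree. The two corresponding solutions coincide up to time $t_i$. During $(t_i,t_i+\eps R)$, their sources differ only by multiples of the functions $f^{i'}$ with $t_{i'}=t_i$. Among these, only $f^i$ meets the cylinder at $(t_i,x_i)$. So Lemma~\ref{lem:escape} applies, with amplitude $\eps\sigma(\theta_i-\theta_i')$ and, by \eqref{eq:bounds}, with $N=C\eps^{-d/2}$. It gives
$$
|\theta_i-\theta_i'|\le\tau_\eps:=C\eps^{-1-d/4}\sigma^{-1}e^{-\kappa R/2}.
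$$
Integrating successively in $\theta_M,\dots,\theta_1$, we see that the slice has measure at most $\tau_\eps^M$. There are at most $(CN_\eps)^M$ separated sets of size $M$. The probability in \eqref{eq:LD} is therefore at most
$$
j_0\Big(C\eps^{-C}\exp\big(\eps^{-\alpha}-\kappa R/2\big)\Big)^M .
$$
Since $\eps^\alpha R\to\infty$, this proves \eqref{eq:LD}.

For the last assertion, fix $L$ and $\eta$, and consider the allowed pairs $(\eps,\sigma)$ with $\eps\in[\frac1{n+1},\frac1n]$. By Lemma~\ref{lem:param}, there is a deterministic net of at most $e^{Cn}$ such pairs with this property: if $\|\xi\|_{L^2}\le L$ and $\fD\le\eta$ on the net, then $\fD\le2\eta$ for all the pairs. The series $\sum_ne^{Cn}\exp(-n^{1+\alpha})$ converges. We apply the Borel--Cantelli lemma for all integer values of $L$ and $1/\eta$.
\end{proof}

\section{Proof of the Young measure representation}\label{sec:YM}

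\noindent The rest of the argument is deterministic. In Section~\ref{sec:eq} we shall need it for oscillating initial data, so we allow them here.

\begin{Def}\label{def:adm}
Let $(u^n,v^n)$ solve \eqref{sys1}--\eqref{sys2} with parameters $\eps_n\to0$, sources $g_n$, and initial values in $H^1\times L^2$. The sequence is \emph{admissible with data $(w_0,e_0)$} if $\eps_n\|g_n\|^2_{L^2}\to0$, the defects tend to $0$, and
$$
w^n(0)\weak w_0\ \text{ in }L^2(\Omega),\qquad e^n(0)\weak e_0\ \text{ in }L^1(\Omega).
$$
It is \emph{issued from $w_0$} if, in addition, both convergences are strong and $e_0=h(w_0)$.
\end{Def}

\noindent Fix an admissible sequence. By \eqref{eq:energy},
\begin{equation}\label{eq:bounds2}
\sup_t\int_\Omega e^n(t)+\int_{\Omega_T}|\nabla z^n|^2+\eps_n|\partial_tu^n|^2\le C .
\end{equation}
We introduce the pressure $p^n=\frac12(z^n)^2+\ell\,\big(z^nu^n-W(u^n)\big)$.

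\begin{lem}[Local equilibrium]\label{lem:loceq}
The sequences $(u^n)^2$, $(z^n)^2$ and $(w^n)^2$ are equi-integrable. Moreover,
\begin{gather*}
z^n-G(u^n),\quad\sqrt{\eps_n}\,\nabla u^n,\quad u^n-I^{-1}(w^n),\quad z^n-A(w^n)\ \to0\quad\text{in }L^2(\Omega_T),\\
e^n-h(w^n),\quad p^n-p(w^n)\ \to0\quad\text{in }L^1(\Omega_T).
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{eq:bounds2} and interpolation, $z^n$ is bounded in $L^{2+4/d}(\Omega_T)$. For large $k$, we test the last equation of \eqref{eq:pf} with $\varphi=\operatorname{sgn}(u^n)(|u^n|-k)_+$. Since $uG(u)\ge cu^2$ for $|u|\ge k$,
$$
c\|\varphi\|_{L^2}^2\le C\eps_n+\big(\|z^n\mathbf 1_{|u^n|>k}\|_{L^2}+\eps_n\|g_n\|_{L^2}\big)\|\varphi\|_{L^2}.
$$
The set $\{|u^n|>k\}$ has measure at most $C/k^2$. Thus $\limsup_n\|\varphi\|_{L^2}\to0$ as $k\to\infty$, which proves the equi-integrability.

As the defect tends to $0$, Vitali's theorem gives $z^n-G(u^n)\to0$ in $L^2$. Testing the same equation with $u^n$ yields
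$$
\eps_n\gamma\|\nabla u^n\|_{L^2}^2\le C\eps_n+\int_{\Omega_T}u^n\big(z^n-G(u^n)+\eps_ng_n\big)\to0 .
$$
The other limits follow from the identity $w^n-I(u^n)=z^n-G(u^n)$.
\end{proof}

\noindent After passing to a subsequence, $w^n\weak w$ in $L^2$, $z^n\weak z$ in $L^2(0,T;H^1)$, and $w^n$ generates a Young measure $\nu_{t,x}$. Since the defect tends to $0$, this measure is supported in $\R\setminus(a,b)$. The weak $L^1$ limits of $e^n$ and $p^n$ are $e=\langle\nu,h\rangle$ and $\bar p=\langle\nu,p\rangle$.

We have $\nabla p^n=w^n\nabla z^n+\ell\,(z^n-G(u^n))\nabla u^n$. By \eqref{eq:pf}, this is the balance of forces
\begin{equation}\label{eq:stress}
\nabla p^n=w^n\nabla z^n+r^n-\DIV\Sigma^n,
\end{equation}
where
$$
r^n=\ell\eps_n(\partial_tu^n-g_n)\nabla u^n,\qquad\Sigma^n=\ell\gamma\eps_n\big(\nabla u^n\otimes\nabla u^n-\tfrac12|\nabla u^n|^2\,\mathrm{Id}\big).
$$
By \eqref{eq:bounds2} and Lemma~\ref{lem:loceq}, both $r^n$ and $\Sigma^n$ tend to $0$ in $L^1(\Omega_T)$.

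The next proof combines the idea of Allard's constancy lemma \cite{All} with a standard argument for products \cite[Lemma 5.1]{Lions}.

\begin{lem}[Compensated compactness]\label{lem:cc}
For a.e.\ $(t,x)$ and all bounded Borel functions $\Phi:\R^2\to\R$,
\begin{equation}\label{eq:cc}
\begin{split}
&\int\Phi(A(\tau),p(\tau))\,\big(\tau-w(t,x)\big)\diff\nu_{t,x}(\tau)=0,\\
&\int\Phi(A(\tau),p(\tau))\,\big(h(\tau)-e(t,x)\big)\diff\nu_{t,x}(\tau)=0 .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
It suffices to treat a countable dense family of Lipschitz functions $\Phi$ with compact support. Let $\varphi\in C_c^\infty(\Omega)$. By \eqref{eq:stress}, $\nabla(\varphi p^n)=Y^n-\DIV(\varphi\Sigma^n)$, with $Y^n$ bounded in $L^1((0,T)\times\R^d)$. Let $\mathcal K\in W^{1,1}(\R^d)$ be the kernel of $(1-\Delta)^{-1}$. Then
$$
\varphi p^n=\mathcal K*(\varphi p^n)-\sum_i\partial_i\mathcal K*Y_i^n+(1-\Delta)^{-1}\DIV\DIV(\varphi\Sigma^n).
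$$
The first two terms have a modulus of continuity in $L^1$, under translations in $x$, that does not depend on $n$. For a.e.\ $t$, the tensor $\varphi\Sigma^n(t)$ lies in $W^{1,1}$, hence in some $L^s$ with $s>1$. The last term is therefore given by a Calder\'on--Zygmund operator. By the weak type $(1,1)$ inequality, it tends to $0$ in measure.

Put $\Phi_n=\Phi(z^n,p^n)$, and let $\varrho_\delta$ be an even mollifier in $x$. Since $\nabla z^n$ is bounded in $L^2$, we have shown that
\begin{equation}\label{eq:spc}
\lim_{\delta\to0}\limsup_n\|\Phi_n-\varrho_\delta*\Phi_n\|_{L^1((0,T)\times\Omega')}=0\qquad\text{for }\Omega'\Subset\Omega .
\end{equation}
Let $\Psi_n$ be either $w^n$ or $e^n$, and let $\Psi$ be its weak limit. For $\psi\in C_c^\infty(\Omega)$, the functions $t\mapsto\int\psi\Psi_n$ are bounded in $BV(0,T)$, by \eqref{eq:pf}, \eqref{eq:energy} and \eqref{eq:bounds2}. So they converge in $L^1(0,T)$. By dominated convergence, $\varrho_\delta*(\psi\Psi_n)\to\varrho_\delta*(\psi\Psi)$ strongly in $L^1(\Omega_T)$ for each small $\delta$. For $\chi\in C([0,T])$ we write
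$$
\int_{\Omega_T}\chi\psi\,\Phi_n\Psi_n=\int_{\Omega_T}\chi\,\Phi_n\;\varrho_\delta*(\psi\Psi_n)+\int_{\Omega_T}\chi\psi\,\Psi_n\,(\Phi_n-\varrho_\delta*\Phi_n).
$$
Let $n\to\infty$ and then $\delta\to0$. The last term vanishes by \eqref{eq:spc}, because $\Phi_n$ is bounded and $\Psi_n$ is equi-integrable. Hence the weak limit of $\Phi_n\Psi_n$ is the product of the weak limits. By Lemma~\ref{lem:loceq}, this is \eqref{eq:cc}.
\end{proof}

\noindent As in \cite{Pl94,Sk}, we use \eqref{eq:cc} by localizing $\Phi$. The new point is that $\Phi$ also depends on the pressure, which distinguishes the two branches.

\begin{thm}[Structure of admissible limits]\label{thm:struct}
For a.e.\ $(t,x)$, either $\nu_{t,x}$ is a Dirac mass or it is supported in $\{w_-,w_+\}$. Moreover:
\begin{enumerate}
\item $z^n\to z$ and $A_*(w^n)\to A_*(w)$ strongly in $L^2(\Omega_T)$, and \eqref{eq:weak} holds.
\item The function $m=z-A_*(w)$ satisfies $e=h_*(w)+H(m)$.
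\item We have $m\in L^2(0,T;H^1(\Omega))$ and $\nabla m=\mathbf 1_{m\neq0}\,\nabla z$.
\end{enumerate}
\end{thm}

\begin{proof}
The function $A$ is injective on each component of $\R\setminus(a,b)$. By \eqref{eq:gap}, the map $(A,p)$ identifies no two points of $\R\setminus(a,b)$ other than $w_-$ and $w_+$. In \eqref{eq:cc} we may thus replace $\Phi(A,p)$ by the indicator of any compact set avoiding $w_\pm$, or by the indicator of $\{w_-,w_+\}$.

The first choice shows that $\tau=w$ and $h(\tau)=e$ for $\nu$-a.e.\ $\tau\ne w_\pm$. If $\nu(\{w_-,w_+\})>0$, the second shows that $(w,e)$ is a convex combination of the points $(w_\pm,h(w_\pm))$. This means $w\in[w_-,w_+]$ and $e=h_*(w)$. If $\nu$ charged both $\{w_-,w_+\}$ and its complement, we would get $w\in(w_-,w_+)$ and $h(w)=h_*(w)$, which is impossible. This proves the alternative.

In both cases $A$ and $A_*$ are constant on the support of $\nu$, with values $z$ and $A_*(w)$. Together with Lemma~\ref{lem:loceq}, this gives the strong convergences, the inclusion $(w,z)\in\cM$, and (2). The linear equation in \eqref{eq:weak} passes to the limit.

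The sequence $w^n\nabla z^n$ is equi-integrable. So \eqref{eq:stress} and the Dunford--Pettis theorem give $\bar p\in L^1(0,T;W^{1,1}(\Omega))$. Let $\hat h(z)=\sup_\tau(\tau z-h(\tau))$. This convex function has quadratic growth, so $\Pi=\hat h(z)-\bar p$ also belongs to $L^1(0,T;W^{1,1}(\Omega))$.

Where $m=0$, the tangent to $h$ at each point of the support of $\nu$ lies below $h$, and so $\Pi=0$. Where $m>0$, we have $\bar p=p(w_1(z))$ and $\hat h(z)\ge p(w_3(z))$. Where $m<0$, the indices are exchanged. By \eqref{eq:gap}, almost everywhere
$$
\text{either}\quad m=0,\ \Pi=0,\qquad\text{or}\quad m=z-z_*,\ \Pi\ge(b-a)|m| .
$$
Any two such triples $(m,z,\Pi)$ satisfy $|m-m'|\le|z-z'|+|\Pi-\Pi'|/(b-a)$. Hence $m$ is a Lipschitz function of $(z,\Pi)$, and $m(t)\in W^{1,1}(\Omega)$ for a.e.\ $t$. Gradients of Sobolev functions agree a.e.\ on the set where the functions agree. This gives (3).
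\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\xi$ with $\fD(\eps,\sigma_\eps\xi)\to0$. By Theorem~\ref{thm:stab}, almost every $\xi$ has this property. Let $\eps_n\to0$, and extend $g$ by zero for $t>T$. By Lemma~\ref{lem:apriori}, the shifted solutions $(u^{\eps_n},v^{\eps_n})(t_{\eps_n}+\cdot)$ form an admissible sequence issued from $w_0$. By the same lemma, the shift affects none of the asserted limits. Parts (1) and (2) now follow from Lemma~\ref{lem:loceq} and Theorem~\ref{thm:struct}. The measure $\mu_{t,x}$ is the image of $\nu_{t,x}$ under $I^{-1}$, and $\nu_{t,x}$ has mean $w(t,x)$. This gives (3).
\end{proof}

\section{Equation satisfied by the limit}\label{sec:eq}

\noindent We keep the notation of Section~\ref{sec:YM}. The first lemma is the weak form of the inequality $\partial_tH(m)+|\nabla m|^2\le\frac12\Delta(m^2)$, which involves the metastable part alone.

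\begin{lem}[Inequality for the metastable part]\label{lem:sub}
Set $\mathsf H(t)=H(m(t))$ for $t>0$, and $\mathsf H(0)=e_0-h_*(w_0)$. There is a set $\mathcal T\subset[0,T]$ of full measure, containing $0$, such that
\begin{equation}\label{eq:sub}
\int_\Omega\psi\,\mathsf H(t)+\int_s^t\!\!\int_\Omega\psi|\nabla m|^2+m\nabla m\cdot\nabla\psi\le\int_\Omega\psi\,\mathsf H(s)
\end{equation}
for all $s<t$ in $\mathcal T$ and all nonnegative $\psi\in H^1(\Omega)\cap L^\infty(\Omega)$.
\end{lem}

\begin{proof}
Since $m$ is bounded, it suffices by approximation to treat a countable dense family of nonnegative $\psi\in C^1(\overline\Omega)$. The functions $t\mapsto\int\psi e^n$ are bounded in $BV$, so a subsequence converges a.e. In \eqref{eq:energy}, the terms $\eps_ng_n\partial_tu^n$ and $\eps_n\partial_tu^n\nabla u^n$ tend to $0$ in $L^1$, and $z^n\nabla z^n\weak z\nabla z$. With $e(0)=e_0$, lower semicontinuity gives
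\begin{equation}\label{eq:e1}
\int_\Omega\psi\,e(t)+\int_s^t\!\!\int_\Omega\nabla z\cdot\nabla(\psi z)\le\int_\Omega\psi\,e(s).
\end{equation}
Next, $A_*(w)=z-m$ belongs to $L^2(0,T;H^1)$. By convexity and \eqref{eq:weak},
$$
\int_\Omega\psi\,\big(h_*(w(r+\tau))-h_*(w(r))\big)\ge-\int_\Omega\Big(\int_r^{r+\tau}\nabla z\Big)\cdot\nabla\big(\psi A_*(w(r))\big).
$$
We divide by $\tau$, integrate over $r\in(s,t)$, and let $\tau\downarrow0$. For $s<t$ outside a null set,
\begin{equation}\label{eq:e2}
\int_\Omega\psi\,h_*(w(t))+\int_s^t\!\!\int_\Omega\nabla z\cdot\nabla(\psi A_*(w))\ge\int_\Omega\psi\,h_*(w(s)).
\end{equation}
This extends to $s=0$, because $w(s)\weak w_0$ and $h_*$ is convex. We subtract \eqref{eq:e2} from \eqref{eq:e1} and use parts (2) and (3) of Theorem~\ref{thm:struct}.
\end{proof}

\noindent For data in the unstable range $\mathsf H(0)$ is positive, so \eqref{eq:sub} does not yet give $m=0$. The next lemma shows that this excess energy is lost instantly.

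\begin{lem}[Initial trace]\label{lem:trace}
Let $\Omega_0=\{x:\ w_0(x)\in J,\ e_0(x)\ge h(w_0(x))\}$. For a.e.\ $t$,
$$
\int_\Omega H(m(t))+\int_0^t\!\!\int_\Omega|\nabla m|^2\le\int_{\Omega_0}(h-h_*)(w_0).
$$
\end{lem}

\begin{proof}
As $1/t$ is not integrable at $0$, there are $t_k\downarrow0$ in $\mathcal T$ with $t_k\|\nabla m(t_k)\|^2_{L^2}\le1$ and $(w,z)(t_k)\in\cM$ a.e. We may assume that $m_k=m(t_k)$ generates a Young measure $\pi_x$.

Take nonnegative $\varphi\in C^1(\overline\Omega)$ and $\phi\in C_c^1(\R\setminus\{0\})$, and put $\psi_k=\varphi\,\phi(m_k)$. Then $\sqrt{t_k}\,\|\nabla\psi_k\|_{L^2}\le C$, and therefore
$$
\int_0^{t_k}\!\!\int_\Omega|\nabla z|\,|\nabla\psi_k|\le C\|\nabla z\|_{L^2((0,t_k)\times\Omega)}\to0 .
$$
We use $\psi_k$ in \eqref{eq:weak} and in \eqref{eq:sub} on the interval $(0,t_k)$. Recall that $|\nabla m|\le|\nabla z|$, and that $w(t_k)=w^\sharp(m_k)$ wherever $\psi_k\ne0$. In the limit,
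$$
\int_\Omega\varphi\,\big\langle\pi_x,\phi\,(w^\sharp-w_0(x))\big\rangle\diff x=0,\qquad\int_\Omega\varphi\,\big\langle\pi_x,\phi\,(H-\mathsf H(0,x))\big\rangle\diff x\le0 .
$$
Thus, for a.e.\ $x$ and $\pi_x$-a.e.\ $\tau\neq0$, we have $w^\sharp(\tau)=w_0(x)$ and $H(\tau)\le e_0(x)-h_*(w_0(x))$. The equality gives $w_0(x)\in J$ and $H(\tau)=(h-h_*)(w_0(x))$. The inequality then gives $x\in\Omega_0$. Hence
$$
\lim_k\int_\Omega H(m_k)\le\int_{\Omega_0}(h-h_*)(w_0).
$$
It remains to apply \eqref{eq:sub} with $\psi=1$ and $s=t_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stefan}]
Lemma~\ref{lem:trace} with $e_0=h(w_0)$ is \eqref{eq:meta}. In particular, $m=0$ if $w_0\notin J$ a.e. Whenever $m=0$, the function $w$ solves \eqref{eq:stefan}. Two weak solutions $w,w'$ of that problem have the same mean and satisfy
$$
\frac12\frac{\diff}{\diff t}\|\nabla(-\Delta)^{-1}(w-w')\|^2_{L^2}=-\int_\Omega(w-w')\big(A_*(w)-A_*(w')\big)\le0 .
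$$
So the solution is unique, and the whole family converges as soon as $m=0$ for every limit.

To construct $\mathcal R$, let $\mathcal B_j$ be the set of $w_0\in L^2(\Omega)$ for which some admissible sequence issued from $w_0$ has a limit with $\|m\|_{L^2(\Omega_T)}>1/j$. We claim that $\mathcal B_j$ is nowhere dense. The set $\mathcal R=L^2(\Omega)\setminus\bigcup_j\overline{\mathcal B_j}$ then has the required properties.

Suppose that $\mathcal B_j$ is dense in an open ball $\mathcal O$. Choose $\bar w\in\mathcal O$ taking finitely many values. We shall insert small seeds of a stable phase into $\bar w$. Each $c\in J$ lies between $w_-$ and $w_+$ and satisfies $h_*(c)<h(c)$. So one of the points $s(c)\in\{w_-,w_+\}$ satisfies
$$
h(s(c))<h(c)+h'(c)\,(s(c)-c).
$$
Differentiating at $\theta=0$, we find that for all small $\theta>0$
\begin{equation}\label{eq:seed}
(1-\theta)\,h(c)+\theta\,h(s(c))<h\big((1-\theta)c+\theta s(c)\big).
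\end{equation}
For $c\notin J$ put $s(c)=c$. Let $\chi_k$ be indicator functions converging weakly$^*$ to the constant $\theta$, and set $\bar w_k=(1-\chi_k)\bar w+\chi_ks(\bar w)$. We fix $\theta$ so small that \eqref{eq:seed} holds for all values of $\bar w$ in $J$, and that $\bar w_k\in\mathcal O$ for large $k$.

Choose $\tilde w_k\in\mathcal B_j$ with $\|\tilde w_k-\bar w_k\|_{L^2}\le1/k$. Then
$$
\tilde w_k\weak w_0:=(1-\theta)\bar w+\theta s(\bar w),\qquad h(\tilde w_k)\weak e_0:=(1-\theta)h(\bar w)+\theta h(s(\bar w)),
$$
in $L^2$ and $L^1$ respectively. For this pair the set $\Omega_0$ is empty. Indeed, $w_0=\bar w$ where $\bar w\notin J$, and $e_0<h(w_0)$ elsewhere.

For each $k$, take an admissible sequence which shows that $\tilde w_k\in\mathcal B_j$. By Theorem~\ref{thm:struct}(1), it has arbitrarily late terms with $\|z^n-A_*(w^n)\|_{L^2}>1/j$. Choosing one sufficiently late term for each $k$, we get an admissible sequence with data $(w_0,e_0)$. By Theorem~\ref{thm:struct}(1) again, its limit satisfies $\|m\|_{L^2}\ge1/j$. But Lemma~\ref{lem:trace} gives $m=0$. This contradiction proves the claim.
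\end{proof}

\section{Concluding remarks}\label{sec:final}

\subsection{Sharpness of the results}

Neither the exceptional set of sources nor the metastable part of $\cM$ can be removed from Theorem~\ref{thm:main}.

\begin{prop}[Exceptional and metastable solutions]\label{prop:sharp}
Let Assumption~\ref{ass:F} hold.
\begin{enumerate}
\item For $g=0$ there are constant initial data whose limit $(w,z)$ is not in $\cM$.
\item Let $g=0$ and $\Omega=(0,1)$. Let $w\in(w_-,w_+)$, and let $z$ lie strictly between $z_*$ and $A(w)$. Then there are $\eps_n\to0$ and steady states of bounded energy with $z^n=z$ and $w^n\weak w$.
\item Let $u_0$ be a constant with $G'(u_0)>0$, and let $v_0=F(u_0)$. If $\|g\|_\infty\le\eps^{d/4}$, then $(\ueps,\veps)\to(u_0,v_0)$ uniformly.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), take the steady state $(u_0,F(u_0))$ with $u_0\in(u_a,u_b)$ and $G(u_0)\ne z_*$.

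For (2), assume $z>z_*$; the other case is symmetric. Let $s_1<s_2<s_3$ be the roots of $G=z$. Then $(w-z)/\ell\in(s_1,s_2)$. By \eqref{eq:gap}, the function $W(u)-zu$ is smaller at $s_3$ than at $s_1$. So the periodic orbits of $\gamma U''=G(U)-z$ around $s_2$ fill the interior of a homoclinic loop at $s_1$. Their means vary continuously from $s_2$ to $s_1$. Choose an orbit with mean $(w-z)/\ell$, normalized by $U'(0)=0$, and let $2\tau$ be its period. Set $\eps_n=(n\tau)^{-2}$, $u^n(x)=U(n\tau x)$ and $v^n=z-\gamma u^n$.

For (3), modify $G$ outside a neighbourhood of $u_0$ so that $\inf G'>0$. Up to an additive constant, $\int(e^\eps-G(u_0)\weps)$ then controls the squared $L^2$ distance to $(u_0,v_0)$. By \eqref{eq:energy} and conservation of mass, this distance is at most $C\sqrt\eps\,\|g\|_\infty$. Parabolic smoothing on time intervals of length $\eps$ bounds the $L^\infty$ distance by $C(\eps^{1/2-d/4}+\eps)\|g\|_\infty\to0$. In particular, the modification is not seen when $\eps$ is small.
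\end{proof}

\noindent The proof of \eqref{eq:LD} uses the initial data only through \eqref{eq:bounds}. It therefore applies to deterministic $\eps$-dependent data of bounded energy. In particular, the random term destroys the patterns in (2).

\subsection{Open problems and further perspectives}

The following questions are not settled here.\\

\noindent\underline{Problem 1: randomness in the initial data only.} We do not know whether Theorem~\ref{thm:main} holds for $g=0$ and almost every initial datum. Our proof needs fresh randomness in each cylinder. Short waves in the initial data may be damped by a factor $e^{-c/\eps}$ before they become unstable. Sections~\ref{sec:YM} and~\ref{sec:eq} reduce the question to showing that $\fD(\eps,0)\to0$.\\

\noindent\underline{Problem 2: uniqueness in the presence of metastability.} A continuous $w_0$ that takes values in both phases also takes metastable values. For such data we have proved \eqref{eq:weak}, \eqref{eq:meta} and \eqref{eq:sub}. These form a weak version of a Stefan problem with supercooling, and we do not claim that they determine the limit.\\

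\noindent\underline{Problem 3: other gradient systems.} The proof of Theorem~\ref{thm:stab} uses neither a comparison principle for the system nor a classification of patterns. It is natural to try the same method for the Cahn--Hilliard equation with data that are not well prepared, and for reaction functions of superlinear growth.

\end{document}
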